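\documentclass{article}
\usepackage{amsmath,amssymb}
\def\d{\mathrm{d}}
\def\p{\partial}
\def\s{\sigma}
\def\e{\epsilon}
\def\L{\triangle}
\def\R{\mathcal{R}}
\def\in{\mathrm{in}}
\def\out{\mathrm{out}}

\begin{document}

\title{An Exact Non-Commutative Horizon Algebra from Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{}

We find an exact version of the covariant algebra of horizon coordinates proposed by 't~Hooft and de~Haro. When a shell of massless particles falls through a given spacetime, Einstein's equations fix the position of its apparent horizon. The canonical brackets of the particles then induce a Poisson bracket between the coordinates of this surface. We compute it to all orders in Newton's constant, for shells of arbitrary shape, in any background and any dimension. It satisfies the Jacobi identity, which the earlier covariant algebra violates. In a Ricci-flat background it is the only consistent covariant extension of the Rindler algebra that has a local two-derivative symplectic form. Ingoing and outgoing shells are related by a canonical transformation generated by the area of the horizon. The algebra is quantized without ordering corrections for spherical shells in four dimensions, and for all modes in three.

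\bigskip\noindent PACS numbers: 04.60.-m, 04.70.Dy, 04.20.Fy

\section*{Introduction}

A particle that falls into a black hole shifts the horizon by an amount proportional to its momentum \cite{DtH}. 't~Hooft made this effect the basis of an $S$-matrix for the hole \cite{tH90,tH96}. Since momentum is conjugate to position, it follows that the two light-cone coordinates of the horizon do not commute. Their commutator is $8\pi G$ times a Green function $f$ on the horizon. The derivation neglects transverse momenta, and 't~Hooft argued that including them should lead to a Lorentz covariant algebra.

De~Haro \cite{dH97} proposed a covariant action from which such an algebra follows. In four dimensions, and up to conventions, his result is
\begin{equation}
[X^\mu(\s),X^\nu(\s')]=8\pi iG\hbar\,\e^{\mu\nu}f(\s,\s'),
\label{old}
\end{equation}
where $X^\mu(\s)$ is the embedding of the horizon and $\e^{\mu\nu}$ is the normalized dual of its orientation tensor $\e^{ij}\p_iX^\alpha\p_jX^\beta$. He neglected the corrections that arise because the right-hand side is itself an operator, and left open the Hamiltonian formulation and the meaning of the factor $i$ in front of the action. In a sequel \cite{dH98} he added the curvature of the horizon and studied the first corrections, but found no version of (\ref{old}) valid for arbitrary shock waves. The difficulties are reviewed in \cite{Arc}.

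The linear algebra has since been understood from several sides. It follows from a boundary action for Planckian scattering \cite{VV,AHO,VZ}, it is equivalent to the bracket of the soft gravitational modes \cite{HRZ}, and it reappears in a recent proposal for joining the algebras of two null hypersurfaces \cite{CK}. In these works the commutator does not depend on the displacement of the surface. There are also nonlinear phase spaces for a surface together with its metric and normal frame \cite{DF,CF,Cha,NCQ}. We know of no exact bracket for the position of the horizon that has been obtained from them.

In this paper we keep 't~Hooft's dynamical input, the canonical brackets of the infalling particles, and replace the linear shock wave equation by the exact junction condition for a null shell. This gives a covariant action (section 1) and the exact algebra, equations (\ref{bracket}) and (\ref{XX}) of section 2. Section 3 shows that the area generates the map from ingoing to outgoing particles. In section 4 we check that the algebra exists for Kerr black holes and for arbitrarily large and inhomogeneous energy distributions on a light cone. Section 5 deals with operators. Appendix A contains a variation formula. In appendix B we show that (\ref{old}) violates the Jacobi identity, and in appendix C that our replacement is unique in a natural class.

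The geometric tools are known. Locating trapped surfaces on a null shell is the Gibbons--Penrose construction \cite{Pen,Gib,Tod}, and the operator that will appear is, on a marginal surface, the stability operator of \cite{AMS}. The dual of the mean curvature vector is familiar from the boundary terms of the gravitational Hamiltonian \cite{AT}. A symplectic form without derivatives on the space of codimension-two surfaces goes back to Marsden and Weinstein \cite{MW}. A finite-dimensional analogue of our form is the Crofton form of \cite{CLMS}, which is a mixed second derivative of the entropy.

\section{A covariant action for the horizon}

Let $g_{\mu\nu}$ be a solution of Einstein's equations in $d=n+2\geq3$ dimensions, with signature $(-+\cdots+)$, and put $T=1/8\pi G$. By a \emph{surface} we mean a smooth, closed, connected spacelike submanifold $X^\mu(\s)$ of dimension $n$, with an ingoing and an outgoing future null normal $k$ and $l$, normalized by $k\cdot l=-1$. Embeddings that differ by a reparametrization define the same surface. We write $e_i=\p_iX$, $h_{ij}$ for the induced metric, $\R$ for its scalar curvature, and $\oint$ for $\int\d^n\s\sqrt h$.

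The second fundamental forms and the normal connection are defined by
\begin{equation}
\nabla_ik=\chi_i{}^je_j+s_ik,\qquad\nabla_il=\bar\chi_i{}^je_j-s_il .
\label{frame}
\end{equation}
The traces of $\chi$ and $\bar\chi$ are the expansions $\theta_k$ and $\theta_l$. A normal displacement is always written
\begin{equation}
\xi=a\,k+b\,l,\qquad D_ia=(\p_i+s_i)a,\qquad D_ib=(\p_i-s_i)b .
\end{equation}
The derivative $D$ is covariant under local rescalings of the null frame, and acts on tangent indices by the Levi-Civita connection of $h$. The mean curvature vector, the variation of the area and the binormal are
\begin{equation}
\L X^\mu=\theta_lk^\mu+\theta_kl^\mu,\qquad
\delta A=\oint(a\theta_k+b\theta_l),\qquad
\e^{\mu\nu}=l^\mu k^\nu-k^\mu l^\nu .
\label{basic}
\end{equation}

Consider massless particles that pass through a surface in the direction $k$, with momentum density $\pi_\mu=P(\s)k_\mu$. They sweep out a null hypersurface $N$, and we call the pair $(N,\pi)$ a \emph{shell}. The shape of $N$ is arbitrary, so the transverse momenta need not be small. We only use $N$ near the surface, where it is smooth. Physical shells have $P\geq0$, but the formulae do not require this.

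The canonical one-form of the particles is
\begin{equation}
\Theta=\int\d^n\s\,\pi_\mu\,\delta X^\mu .
\label{canon}
\end{equation}
It does not depend on the cut of $N$ on which it is evaluated. Indeed, along an affinely parametrized ray $P$ is constant and $\p_\lambda(k\cdot\delta X)=\frac12\delta(k^2)=0$. Moving or relabelling the cut adds to $\delta X$ a vector tangent to $N$, which is orthogonal to $k$. So $\Theta$ is a one-form on the space of shells. As in \cite{tH90,dH97}, we take it as our dynamical input: the particles are canonical, and the geometry into which they fall is given.

We now include the back-reaction. The metric on the past side of $N$ is $g_{\mu\nu}$, and all geometric quantities refer to this side. Along an outgoing ray with tangent $l$ and affine parameter $z$, the stress tensor of the shell gives $T_{\mu\nu}l^\mu l^\nu=P\,\delta(z)/\sqrt h$. The expansion and the shear stay bounded across the shell. Integrating Raychaudhuri's equation across it therefore gives
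\begin{equation}
\theta_l^{\rm after}=\theta_l-8\pi G\,P/\sqrt h .
\end{equation}
This is the exact junction condition \cite{Pen,BI}. It holds whatever gravitational radiation accompanies or follows the shell.

The \emph{horizon} of the shell is the cut on which $\theta_l^{\rm after}=0$, that is, on which
\begin{equation}
\pi_\mu=T\sqrt h\,\theta_l\,k_\mu .
\label{horizon}
\end{equation}
Read from right to left, (\ref{horizon}) says that every surface is the horizon of exactly one ingoing shell. So we can evaluate (\ref{canon}) on the horizon and eliminate the momentum:
\begin{equation}
\Theta(\xi)=T\oint\theta_l\;k\cdot\xi=-T\oint b\,\theta_l .
\label{theta}
\end{equation}
By (\ref{basic}), $\theta_lk^\mu=\frac12(\delta^\mu_\nu+\e^\mu{}_\nu)\L X^\nu$, and the first term contributes $-\frac T2\delta A$ to $\Theta$. Up to this total derivative, the integral of $\Theta$ along a one-parameter family of surfaces is
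\begin{equation}
I=\frac1{16\pi G}\int\d\tau\int\d^n\s\,\sqrt h\;\e_{\mu\nu}\,\dot X^\mu\L X^\nu .
\label{action}
\end{equation}
This is the covariant action. The parameter $\tau$ is arbitrary, and the role of $I$ is to fix the symplectic structure. For small displacements of a plane in the metric $\d s^2=-2\,\d U\d V+\d x^2$ it becomes $\frac T2\int(\dot U\L V-\dot V\L U)$, the quadratic action of \cite{VV,VZ}.

\section{The algebra of the coordinates}

We need the variation of (\ref{horizon}). It is derived in appendix A, in a frame with $l\cdot\nabla_\xi k=0$:
\begin{equation}
\delta(\sqrt h\,\theta_l)=\sqrt h\,(-La+wb),\qquad\nabla_\xi k=(D^ib)\,e_i .
\label{var}
\end{equation}
Here $w$ is a function that will drop out, and
\begin{equation}
L=-D^2+\tfrac12\R-G_{\mu\nu}k^\mu l^\nu ,
\label{L}
\end{equation}
with $G_{\mu\nu}$ the Einstein tensor of the background. In vacuum the last term is $-\Lambda$.

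The operator $L$ acts on both components of a normal vector, and $\oint bLa=\oint aLb$. It is elliptic of index zero. We call a surface \emph{regular} if $L$ is invertible on it, which is an open condition.

Take a two-parameter family of surfaces whose velocities $\xi_1,\xi_2$ are normal at the surface considered. Since $\nabla_{\xi_1}\xi_2=\nabla_{\xi_2}\xi_1$, the exterior derivative of (\ref{theta}) is
\begin{equation}
\delta\Theta(\xi_1,\xi_2)=T\int\d^n\s\;\xi_2\cdot\nabla_{\xi_1}(\sqrt h\,\theta_lk)-(1\leftrightarrow2).
\end{equation}
The variation of $k$ is tangential and does not contribute. The term $wb_1b_2$ is symmetric and cancels. So the symplectic form $\Omega=-\delta\Theta$ is
\begin{equation}
\Omega(\xi_1,\xi_2)=\frac1{8\pi G}\oint\big(b_1La_2-b_2La_1\big).
\label{omega}
\end{equation}
It is closed by construction, and non-degenerate on regular surfaces.

Near a regular surface $S_0$, shells and surfaces are the same degrees of freedom. To see this, move the points of $S_0$ an affine distance $u(\s)$ along the outgoing rays. The ingoing null hypersurface $N_u$ through the new surface is the general one near $N_0$. On that cut $\delta X=l\,\delta u$, so
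\begin{equation}
\Theta=-\int\d^n\s\,P\,\delta u .
\label{darboux}
\end{equation}
Every surface near $S_0$ lies on a unique $N_u$, at some affine distance $\lambda(\s)$ from the cut. Equation (\ref{horizon}) is then a quasilinear second-order equation for $\lambda$, with linearization $-T\sqrt hL$. By the implicit function theorem in H\"older spaces and elliptic regularity, it has a unique smooth solution near zero, which depends smoothly on $(u,P)$. Thus $X[u,P]$ is well defined, and $(u,P)$ are exact Darboux coordinates.

We can now invert (\ref{omega}). An \emph{observable} is a functional $F$ of the surface whose variation is $\delta F=\oint(F_aa+F_bb)$, with $F_a$ and $F_b$ smooth and depending smoothly on the surface. The equation $\Omega(\xi_F,\cdot)=\delta F$ is solved by
\begin{equation}
\xi_F=8\pi G\left[(L^{-1}F_a)\,l-(L^{-1}F_b)\,k\right].
\end{equation}
Let $f$ be the Green function of $L$ on the $k$-component, $(L^{-1}a)(\s)=\oint' f(\s,\s')a(\s')$. The Poisson bracket $\{F,K\}=\delta F(\xi_K)$ is then
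\begin{equation}
\boxed{\;\{F,K\}=8\pi G\oint\!\oint{}'f(\s,\s')\left[K_a(\s)F_b(\s')-F_a(\s)K_b(\s')\right].\;}
\label{bracket}
\end{equation}
We have not expanded in $G$, in the momenta or in the displacement. All the nonlinearity is in the dependence of $f$, $k$ and $l$ on the surface.

The Jacobi identity follows from the closure of $\Omega$. The inverse of an invertible elliptic operator depends smoothly on its coefficients (\cite{Ham}, section II.3.3), so $\xi_F$ is a smooth vector field on the space of regular surfaces. Cartan's formula gives $\mathcal L_{\xi_K}\Omega=0$, and hence
\begin{equation}
\Omega([\xi_K,\xi_F],\cdot)=\mathcal L_{\xi_K}\delta F=\delta\{F,K\}.
\end{equation}
So $\{F,K\}$ is again an observable, and $\xi_{\{F,K\}}=[\xi_K,\xi_F]$. Applying both sides to a third observable gives the Jacobi identity.

This also provides the constrained formulation asked for in \cite{dH97}. Start from canonical pairs $(X^\mu,\pi_\mu)$ and impose (\ref{horizon}) as $d$ constraints per point. On the constraint surface the canonical two-form is $\Omega$, and on regular surfaces its null directions are just the reparametrizations. So $n$ of the constraints are first class, two are second class, and (\ref{bracket}) is the Dirac bracket.

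The coordinates $X^\mu(\s)$ become observables, after smearing, once the points of the surface are labelled. Different labellings add tangential terms to $k$ and $l$. In Minkowski space there is a Poincar\'e covariant choice. If the shell is convex, so that $\chi$ is invertible, we label each point by the direction of the particle that passes through it. Then $\s$ runs over the celestial sphere.

Under $\delta X=\xi+\zeta^ie_i$ the tangential part of $\delta k$ is $D_ib+\chi_{ij}\zeta^j$, by (\ref{frame}) and (\ref{var}). This must vanish if the labels are to stay fixed, so
\begin{equation}
\delta X^\mu=k^\mu a+\hat l^\mu b,\qquad
\hat l^\mu=l^\mu-\p_iX^\mu\,(\chi^{-1})^{ij}D_j .
\end{equation}
Inserting this in (\ref{bracket}) gives the algebra of $d$ non-commuting coordinates:
\begin{equation}
\boxed{\;\{X^\mu(\s),X^\nu(\s')\}=8\pi G\left[k^\nu(\s')\,\hat l^\mu(\s)f(\s',\s)-k^\mu(\s)\,\hat l^\nu(\s')f(\s,\s')\right].\;}
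\label{XX}
\end{equation}
In each term $\hat l$ acts on the second argument of $f$.

For a flat sheet labelled by its transverse coordinates, (\ref{bracket}) gives $\{V(\s),U(\s')\}=8\pi Gf$ with $-\p^2f=\delta$, which is 't~Hooft's relation. Equation (\ref{old}) is recovered if one neglects the variation of $k$ and $l$ between the two points, the tangential terms and the connection $s_i$. Appendix B shows that the result is inconsistent even for observables that need no labelling. Appendix C shows that the connection and the curvature term in (\ref{L}) are forced by the Jacobi identity.

\section{The area and the $S$-matrix}

So far only ingoing particles have appeared. The time reverse of (\ref{horizon}) says that the same surface is the white hole horizon of an outgoing shell, which has $g_{\mu\nu}$ on its future side and momentum density
\begin{equation}
\pi^\out_\mu=-T\sqrt h\,\theta_k\,l_\mu .
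\label{out}
\end{equation}
In our setting, 't~Hooft's Ansatz is the assumption that the ingoing and the outgoing shell have the same horizon. It is a model of the hole and not a consequence of classical evolution. We now show that it is consistent at the nonlinear level.

Write $\pi^\in$ for (\ref{horizon}). From (\ref{basic}),
\begin{equation}
\pi^\in_\mu-\pi^\out_\mu=T\sqrt h\,\L X_\mu,\qquad
\pi^\in_\mu+\pi^\out_\mu=T\sqrt h\,\e_{\mu\nu}\L X^\nu .
\label{both}
\end{equation}
The first equation is that of a Nambu--Goto surface with sources, as 't~Hooft proposed. The second is the equation of motion by which de~Haro replaced it. Both are exact, and they refer to different combinations of the momenta.

Contracting the first equation with $\delta X$ and integrating gives
\begin{equation}
\Theta_\out-\Theta_\in=\frac{\delta A}{8\pi G}.
\label{gen}
\end{equation}
So the outgoing particles induce the same form $\Omega$, and hence the same algebra, as the ingoing ones. Near a regular surface, the map from the ingoing to the outgoing shell is therefore a canonical transformation.

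A surface is locally the intersection of its two null hypersurfaces. Label these by functions $u$ and $v$ as in (\ref{darboux}), and let $A[u,v]$ be the area of the intersection. Then (\ref{gen}) reads
\begin{equation}
P_\in=\frac1{8\pi G}\frac{\delta A}{\delta u},\qquad
P_\out=-\frac1{8\pi G}\frac{\delta A}{\delta v}.
\end{equation}
The generating function of a canonical transformation is the phase of its WKB kernel. To leading order in $\hbar$, and to all orders in the displacement, we thus have
\begin{equation}
\langle v|u\rangle\sim\exp\frac{iA[u,v]}{8\pi G\hbar}.
\end{equation}
For a nearly flat sheet $A=A_0-\int\p U\cdot\p V+\cdots$, and this is 't~Hooft's amplitude. The Euclidean area comes with a factor $i$ because it is a Hamilton--Jacobi function.

Finally, let $\zeta$ be a Killing vector of the background. It preserves $\Theta$, so the charge $Q_\zeta=\Theta(\zeta)=\int\pi\cdot\zeta$ obeys $\delta Q_\zeta=\Omega(\zeta,\cdot)$ and generates the isometry. It also preserves the area, so (\ref{gen}) gives $Q_\zeta^\out=Q_\zeta^\in$. In Minkowski space all Poincar\'e charges are therefore conserved exactly, including transverse momentum. The total momentum $p_\nu$ obeys $\{X^\mu(\s),p_\nu\}=\delta^\mu_\nu$.

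\section{Schwarzschild and Kerr horizons}

A surface is regular if there is a function $a_0>0$ with $La_0>0$. Indeed, for $a=\varphi a_0$,
\begin{equation}
La=-a_0\L\varphi-2\,D^ia_0\,\p_i\varphi+\varphi\,La_0 .
\end{equation}
This is positive at a positive maximum of $\varphi$ and negative at a negative minimum. So $L$ has no kernel, and it is invertible because its index is zero. The same argument applies to the $l$-component, on which $L$ acts by the adjoint.

Consider first the four-dimensional Schwarzschild metric with $M\geq0$, in ingoing Eddington--Finkelstein coordinates. Let the shell lie on a cone of constant advanced time, with $k=-\p_r$ and an arbitrary energy $E(\s)$ per unit solid angle. A cut is given by a function $r(\s)$. It has
\begin{equation}
\chi_{ij}=-\frac{h_{ij}}r,\qquad\R=\frac2{r^2}\,(1-\L_0\log r),
\end{equation}
where $\L_0$ is the Laplacian of the unit sphere. Every spacelike plane tangent to the cone has sectional curvature $2GM/r^3$. The Gauss equation (\ref{gauss}) then gives $r^2\theta_l=r(1-\L_0\log r)-2GM$, and (\ref{horizon}) becomes
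\begin{equation}
r\,(1-\L_0\log r)=\rho,\qquad\rho=2GM+8\pi G\,E(\s).
\label{cone}
\end{equation}
For $M=0$ this is the light-cone case of the Gibbons--Penrose construction \cite{Tod}.

Equation (\ref{cone}) has exactly one solution for every smooth $\rho>0$. In terms of $y=\log r$ it reads $-\L_0y+1-\rho e^{-y}=0$. The constants $\log\min\rho$ and $\log\max\rho$ are a subsolution and a supersolution, which gives existence. Uniqueness follows from the maximum principle, since the nonlinear term increases with $y$.

Varying (\ref{cone}) with $\delta r=-a$ and comparing with (\ref{var}), we find
\begin{equation}
La=\frac1r\Big(-\L_0+\frac\rho r\Big)\frac ar .
\end{equation}
So $Lr=\rho/r^2>0$, and the horizon is regular however large or inhomogeneous the energy distribution is. The Green function in (\ref{bracket}) is
\begin{equation}
f(\s,\s')=\frac{r(\s)}{r(\s')}\,f_0(\s,\s'),\qquad
\Big(-\L_0+\frac\rho r\Big)f_0=\delta .
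\label{green}
\end{equation}
For $E=0$ we have $r=\rho$, and we recover the operator $1-\L_0$ of Dray and 't~Hooft, with eigenvalues $j^2+j+1$. The exact effect of the shell's own gravity on this operator is to replace the constant $1$ by the function $\rho/r$.

Next take a cut of a Killing horizon, with generator $b_0l$ and surface gravity $\kappa>0$. The Killing flow leaves $\sqrt h\,\theta_k$ unchanged if $k$ is Lie dragged, and a dragged $k$ obeys $l\cdot\nabla_{b_0l}k=\kappa$. So (\ref{var}), with $k$ and $l$ interchanged, gives the known identity $Lb_0=-\kappa\theta_k$ \cite{Mars}. The cut is thus regular if $\theta_k<0$.

In ingoing Kerr coordinates, with rotation parameter $\alpha$, the surfaces of constant $v$ and $r$ have
\begin{equation}
\det h=\left[(r^2+\alpha^2)^2-\alpha^2(r^2-2GMr+\alpha^2)\sin^2\vartheta\right]\sin^2\vartheta .
\end{equation}
This increases with $r$ at the outer horizon. There $-\p_r$ is the sum of a positive multiple of $k$, a multiple of $l$ and an axisymmetric rotation, and only the first changes the area element. Hence $\theta_k<0$. The algebra therefore exists on these cuts of every subextremal Kerr horizon, and on all nearby surfaces.

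\section{Operators}

Dirac's rule turns (\ref{XX}) into a commutator, correct to first order in $\hbar$ and to all orders in $G$. Because the Jacobi identity holds, there are operators that obey it exactly. The standard prequantum operators \cite{Woo},
\begin{equation}
\hat F=F-\Theta(\xi_F)-i\hbar\,\xi_F ,
\end{equation}
act on smooth functionals of the surface and satisfy $[\hat F,\hat K]=i\hbar\widehat{\{F,K\}}$. This representation is too large, since the wave functions depend on both $u$ and $P$. In two cases we can use wave functions of the momenta alone, still with no ordering corrections.

The first case consists of the shells in four-dimensional Minkowski space that are spherically symmetric in some Lorentz frame. Such a shell is given by the tip $x^\mu$ of its light cone and its total momentum $p_\mu$, with $p^2=-m^2$. Evaluating (\ref{canon}) at the tip gives $\Theta=p_\mu\delta x^\mu$. By (\ref{cone}) the horizon has radius $2Gm$ in the rest frame, so its point in the null direction $k$ is
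\begin{equation}
X^\mu(k)=x^\mu-2G\,\frac{p^2}{p\cdot k}\,k^\mu .
\label{Xop}
\end{equation}
With $x^\mu=i\hbar\,\p/\p p_\mu$ these are symmetric operators on smooth wave functions of compact support inside the forward cone. The outgoing normal is
\begin{equation}
l^\mu=\frac{p^2k^\mu}{2(p\cdot k)^2}-\frac{p^\mu}{p\cdot k}
=-\frac12\frac{\p}{\p p_\mu}\frac{p^2}{p\cdot k},
\end{equation}
and we obtain the exact operator identity
\begin{equation}
[X^\mu(k),X^\nu(k')]=4iG\hbar\,\big(l'^\mu k'^\nu-k^\mu l^\nu\big).
\label{exact}
\end{equation}
At $k=k'$ the right-hand side is $4iG\hbar\,\e^{\mu\nu}$, so in this sector the tensor structure of (\ref{old}) holds at coincident points. The tip of the outgoing cone is $x-4Gp$, and the in--out map is the unitary operator $\exp(2iGp^2/\hbar)$.

This provides a check on (\ref{XX}). Restricting to spheres keeps only the modes $j\leq1$, for which $f=(1+\nu\cdot\nu')/4\pi$. Here $\nu$ is the unit radial vector, $k=(1,-\nu)$ and $l=\frac12(1,\nu)$. The operator $\hat l$ is $l$ plus the gradient on the unit sphere, so
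\begin{equation}
4\pi\,\hat l(\s)f=2l'-\tfrac12(1-\nu\cdot\nu')\,k .
\end{equation}
The terms in $k^\mu k'^\nu$ cancel in (\ref{XX}), and what remains is (\ref{exact}) divided by $i\hbar$.

The second case is three-dimensional Minkowski space, where we can keep all the modes. Put $\nu=(\cos\phi,\sin\phi)$, and let a prime now denote $\p_\phi$. A cut of a convex shell is
\begin{equation}
X=\big(t,\;(u-t)\nu+u'\nu'\big),\qquad B=u+u''-t>0,
\end{equation}
for two functions $u(\phi)$ and $t(\phi)$. With $k=(1,-\nu)$ we have $X'=t'k+B\nu'$, and $\Theta$ has the form (\ref{darboux}). The outgoing normal is $l=\frac12(1,\nu)+s\nu'+\frac12s^2k$, where $s=t'/B$ is the normal connection. Computing $\sqrt h\,\theta_l=l'\cdot X'/B$, we find that (\ref{horizon}) is equivalent to
\begin{equation}
s'+\tfrac12(1+s^2)=8\pi GP,\qquad t'+st=s\,(u+u'').
\end{equation}

Here $L=-D^2$, so the curve is regular when $\int s\,\d\phi\neq0$. In that case $\p_\phi+s$ is invertible. The first equation then determines $s$ locally as a functional of $P$ alone, and the second shows that $t$, and with it $X^\mu$, is \emph{linear} in $u$. Substitute $u=-i\hbar\,\delta/\delta P$, placed to the right. The smeared coordinates become $-i\hbar$ times vector fields on the space of $P$'s, and the commutator of such operators is exactly $i\hbar$ times the Poisson bracket. So (\ref{XX}) holds as an operator identity, with this ordering. We have not imposed $B>0$ on the states, nor constructed an inner product for them.

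\section*{Conclusion}

The coordinates of the apparent horizon of a null shell obey an exact covariant Poisson algebra. It follows from the canonical brackets of the particles and from Einstein's equations, and it reduces to 't~Hooft's algebra for small displacements. Its inverse is the mixed second variation of the area along the two null directions, divided by $8\pi G$. This is why the same algebra describes the ingoing and the outgoing particles, and why the area is the phase of the $S$-matrix.

The result has limits. The background is held fixed, so incoming gravitons are not among the variables. The particles form a single wave front, so their transverse momenta are determined by its shape. In four or more dimensions we have not quantized all the modes with wave functions of half the variables. There the coordinates are nonlinear in both $u$ and $P$, and we expect their products to need renormalization. For this reason we make no claim about the number of black hole states.

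\appendix

\section*{Appendix A. Variation of the expansion}

Equation (\ref{var}) is a form of the standard variation formula for a null expansion \cite{AMS}. We derive it because we need it on surfaces that are not marginal in the background. We use $R(Y,Z)=[\nabla_Y,\nabla_Z]-\nabla_{[Y,Z]}$.

Under a normal displacement, $\nabla_\xi e_i=\nabla_i\xi$. Varying $k\cdot e_i=l\cdot e_i=0$, in a frame with $l\cdot\nabla_\xi k=0$, gives
\begin{equation}
\nabla_\xi k=(D^ib)\,e_i,\qquad\nabla_\xi l=(D^ia)\,e_i .
\end{equation}
From $\bar\chi_{ij}=e_j\cdot\nabla_il$ we have
\begin{equation}
\delta\bar\chi_{ij}=\nabla_j\xi\cdot\nabla_il+e_j\cdot\nabla_i\nabla_\xi l+e_j\cdot R(\xi,e_i)l .
\end{equation}
For $\xi=bl$ this contains no derivatives of $b$, and neither does $\delta h_{ij}=2b\bar\chi_{ij}$. This gives the term $wb$ in (\ref{var}).

For $\xi=ak$ we have $\delta h_{ij}=2a\chi_{ij}$ and
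\begin{equation}
\delta\bar\chi_{ij}=D_iD_ja+a\,\bar\chi_{im}\chi^m{}_j-a\,e_j\cdot R(e_i,k)l .
\end{equation}
With $C=h^{ij}e_j\cdot R(e_i,k)l$, it follows that
\begin{equation}
\delta(\sqrt h\,\theta_l)=\sqrt h\left[D^2a+a\,(\theta_k\theta_l-\chi\cdot\bar\chi-C)\right].
\label{raw}
\end{equation}
Let $R_\parallel=h^{im}h^{jq}\,e_m\cdot R(e_i,e_j)e_q$. The Gauss equation, and the contraction of the Riemann tensor with $g^{-1}=h^{-1}-k\otimes l-l\otimes k$, give
\begin{equation}
\R=R_\parallel-2(\theta_k\theta_l-\chi\cdot\bar\chi),\qquad
G_{\mu\nu}k^\mu l^\nu=\tfrac12R_\parallel-C .
\label{gauss}
\end{equation}
So the coefficient of $a$ in (\ref{raw}) is $G_{\mu\nu}k^\mu l^\nu-\frac12\R$, which proves (\ref{var}).

\section*{Appendix B. The Jacobi identity for the earlier algebra}

Consider the bracket $\{X^\mu(\s),X^\nu(\s')\}=8\pi G\,\e^{\mu\nu}f^{(c)}(\s,\s')$, where $f^{(c)}$ is the Green function of $-\L+\frac c2\R$ on scalars, in the induced metric. The case $c=0$ is (\ref{old}), and $c=1$ includes the curvature term of \cite{dH98}. The binormal may be taken at $\s$, at $\s'$, or averaged over the two. We show that the Jacobi identity fails for every $c$ and each of these choices.

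We work in four-dimensional Minkowski space, with $\d s^2=-2\,\d U\d V+\d x^2$, and describe a surface by its graph $U(x),V(x)$. These functions do not depend on the parametrization. The Green function is defined by Dirichlet conditions on a large disc. Take the observables $U_1=U(x_1)$, $U_2=U(x_2)$ and $V_3=V(x_3)$, each averaged over a small circular neighbourhood.

We evaluate the Jacobi sum on a surface with $V=0$ and with $U$ of compact support away from the three points. Since $h_{ij}=\delta_{ij}-\p_iU\p_jV-\p_jU\p_iV$, this surface is intrinsically flat. The functions $f_A(x)=f^{(c)}(x,x_A)$, $A=1,2,3$, are therefore positive and harmonic on the support of $U$.

Up to terms quadratic in the slopes at the three points,
\begin{equation}
\{U_1,U_2\}=0,\qquad\{V_3,U_1\}=-\{U_1,V_3\}=8\pi Gf^{(c)}(x_3,x_1).
\end{equation}
The omitted terms have zero first variation on our surface. So the Jacobi sum is
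\begin{equation}
J=\{\{V_3,U_1\},U_2\}-(1\leftrightarrow2),
\end{equation}
and only the variation of the Green function contributes to it.

The flow of $U_2$ gives $\delta V=8\pi Gf_2$. It also changes $U$, but at $V=0$ this does not affect $h_{ij}$. We have
\begin{align}
\delta f^{(c)}(x_3,x_1)&=-\int\d^2x\left[\delta(\sqrt hh^{ij})\,\p_if_3\,\p_jf_1+\tfrac c2\,\delta\R\,f_3f_1\right],\\
\delta(\sqrt hh^{ij})&=\p_iU\p_j\delta V+\p_jU\p_i\delta V-\delta_{ij}\,\p U\cdot\p\,\delta V,\\
\tfrac12\delta\R&=\p_i\p_jU\,\p_i\p_j\delta V-\p^2U\,\p^2\delta V .
\end{align}
Antisymmetrizing in 1 and 2, and moving all derivatives off $U$ by partial integration, we find
\begin{equation}
J=(8\pi G)^2\int\d^2x\;U\left[2(1-c)I_1-c\,I_2\right],
\label{J}
\end{equation}
where
\begin{align}
I_1&=\p_if_3\,(\p_jf_1\,\p_i\p_jf_2-\p_jf_2\,\p_i\p_jf_1),\\
I_2&=\p_i\p_jf_3\,(f_1\,\p_i\p_jf_2-f_2\,\p_i\p_jf_1).
\end{align}

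Choose $x_3$ close to $x_2$, with $\p f_1(x_2)\neq0$. The matrix $\p_i\p_jf_2$ is then large, traceless and invertible at $x_3$, so neither expression in parentheses vanishes there. As $x\to x_3$ in a generic direction, $I_2$ grows like $|x-x_3|^{-2}$ and $I_1$ like $|x-x_3|^{-1}$. So the square bracket in (\ref{J}) does not vanish identically for any $c$, and $J\neq0$ for suitable $U$. No operator ordering can repair this, since $J$ is the leading term in $\hbar$ of the Jacobi sum of the commutators.

The same calculation checks (\ref{bracket}). The operator $L$ also contains the normal connection, whose variation is $\delta s_i=-\p_jU\,\p_i\p_j\delta V$. This adds $\delta s_i\,(f_3\p_if_1-f_1\p_if_3)$ to the integrand of $-\delta f^{(c)}$, and hence adds $I_2$ to the square bracket in (\ref{J}). The total is $(1-c)(2I_1+I_2)$, which vanishes exactly for the value $c=1$ in (\ref{L}).

\section*{Appendix C. Uniqueness of the covariant algebra}

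Call a two-form $\Omega'$ on the space of surfaces \emph{minimal} if it is the integral of a sum, with constant coefficients, of complete contractions of the components of $\xi_1,\xi_2$, their $D$-derivatives, $\chi$, $\bar\chi$ and the Riemann tensor. Each term must be invariant under rescalings of the null frame, and of second order in derivatives. Here $D$, $\chi$ and $\bar\chi$ count as first order, and the Riemann tensor as second order.

We prove the following. \emph{Let $\Omega'$ be minimal and reduce to 't~Hooft's form on flat sheets. Suppose that it is invertible on an open set of surfaces, and that its inverse satisfies the Jacobi identity there. Then on that set $\Omega'$ is (\ref{omega}) with $L$ replaced by $L+cR$, where $R$ is the scalar curvature of spacetime and $c$ is a constant. In a Ricci-flat background, $\Omega'=\Omega$.}

First we list the possible terms. A term in $a_1a_2$ needs a coefficient with two more factors of $k$ than of $l$. This uses up both derivatives, so the term is symmetric in $\xi_1$ and $\xi_2$ and cannot occur. The same holds for $b_1b_2$.

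A term in $b_1a_2$ needs a coefficient invariant under rescalings, which excludes a single $\chi$ or $\bar\chi$. So it contains two $D$'s or none. After partial integration, two $D$'s give $b_1D^2a_2$, up to curvature terms. The coefficient of this term is fixed by the flat sheet. Hence
\begin{equation}
\omega=\Omega'-\Omega=T\oint\psi\,(b_1a_2-b_2a_1),
\end{equation}
where the scalar $\psi$ is a quadratic expression in $\chi,\bar\chi$ plus a linear expression in the frame components of the Riemann tensor.

The Jacobi sum of three observables is, up to sign, $\delta\Omega'$ evaluated on their Hamiltonian vector fields. At a given surface these fields exhaust the normal displacements. So $\Omega'$ is closed, and therefore so is $\omega$.

Now $\omega$ is, up to a constant, the integral over the surface of $\psi$ times the pull-back of the spacetime volume form, which is closed. In $\delta\omega$ the derivative therefore acts only on $\psi$. Tangential derivatives of $\psi$ do not contribute, because the volume form vanishes on three normal vectors. Thus
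\begin{equation}
\delta\omega(\xi_1,\xi_2,\xi_3)=T\oint(\delta_{\xi_1}\psi)(b_2a_3-b_3a_2)+\text{cyclic}.
\end{equation}
Take $\xi_1=ak$, $\xi_2=k$ and $\xi_3=bl$. Since $b$ is arbitrary, we get $\delta_{ak}\psi=a\,\delta_k\psi$ at every point. Likewise $\delta_{bl}\psi=b\,\delta_l\psi$.

It follows that $\psi(\s)$ is unchanged by any displacement that vanishes at $\s$. Such displacements keep the spacetime point fixed, but vary the tangent plane and the second fundamental forms there arbitrarily. The function $\psi$ is analytic in these data, which form a connected manifold, so it does not depend on them at all.

The terms in $\chi,\bar\chi$ therefore vanish. What remains is a linear function of the Riemann tensor that takes the same value in every Lorentz frame. The Weyl tensor and the traceless Ricci tensor lie in representations of the Lorentz group that contain no invariant, so they cannot contribute to such a function. Hence $\psi=cR$, as claimed. Conversely, this $\psi$ gives a closed form, the Marsden--Weinstein form \cite{MW} weighted with $R$. The junction condition of section 1 selects $c=0$.

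In vacuum with $\Lambda=0$, covariance and the Jacobi identity thus determine the shock wave operator on a curved horizon from the one on a flat sheet. In particular they fix the constant in $j^2+j+1$. The restriction to minimal forms matters. The $2+1$-dimensional algebra of \cite{tH98}, for example, is consistent, but it is an algebra of parametrized curves in which the length element is central, and it lies outside this class.

\begin{thebibliography}{99}

\bibitem{DtH} T. Dray and G. 't Hooft, Nucl. Phys. B253 (1985) 173.
\bibitem{tH90} G. 't Hooft, Nucl. Phys. B335 (1990) 138.
\bibitem{tH96} G. 't Hooft, Int. J. Mod. Phys. A11 (1996) 4623, gr-qc/9607022.
\bibitem{dH97} S. de Haro, Class. Quantum Grav. 15 (1998) 519, gr-qc/9707042.
\bibitem{dH98} S. de Haro, \emph{Planckian scattering and black holes}, gr-qc/9806028.
\bibitem{Arc} G. Arcioni, \emph{On 't Hooft's S-matrix Ansatz for quantum black holes}, hep-th/0408005.
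\bibitem{VV} H. Verlinde and E. Verlinde, Nucl. Phys. B371 (1992) 246.
\bibitem{AHO} G. Arcioni, S. de Haro and M. O'Loughlin, \emph{Boundary description of Planckian scattering in curved spacetimes}, hep-th/0104039.
\bibitem{VZ} E. Verlinde and K. M. Zurek, \emph{Modular fluctuations from shockwave geometries}, arXiv:2208.01059.
\bibitem{HRZ} T. He, A.-M. Raclariu and K. M. Zurek, \emph{From shockwaves to the gravitational memory effect}, arXiv:2305.14411.
\bibitem{CK} L. Ciambelli and M. S. Klinger, \emph{Quantization of gravity on null hypersurfaces}, arXiv:2607.07785.
\bibitem{DF} W. Donnelly and L. Freidel, \emph{Local subsystems in gauge theory and gravity}, arXiv:1601.04744.
\bibitem{CF} V. Chandrasekaran and \'E. \'E. Flanagan, \emph{Subregion algebras in classical and quantum gravity}, arXiv:2601.07915.
\bibitem{Cha} V. Chandrasekaran, \emph{An algebraic quantization of gravity from the null cone}, arXiv:2611.34924.
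\bibitem{NCQ} \emph{Null cone quantization and the counting of states in three-dimensional gravity}, arXiv:2612.37643.
\bibitem{Pen} R. Penrose, Ann. N. Y. Acad. Sci. 224 (1973) 125.
\bibitem{Gib} G. W. Gibbons, Class. Quantum Grav. 14 (1997) 2905.
\bibitem{Tod} K. P. Tod, Class. Quantum Grav. 9 (1992) 1581.
\bibitem{AMS} L. Andersson, M. Mars and W. Simon, Adv. Theor. Math. Phys. 12 (2008) 853.
\bibitem{AT} S. C. Anco and R. S. Tung, \emph{Properties of the symplectic structure of general relativity for spatially bounded spacetime regions}, gr-qc/0109014.
\bibitem{MW} J. Marsden and A. Weinstein, Physica D7 (1983) 305.
\bibitem{CLMS} B. Czech, L. Lamprou, S. McCandlish and J. Sully, \emph{Integral geometry and holography}, arXiv:1505.05515.
\bibitem{BI} C. Barrab\`es and W. Israel, Phys. Rev. D43 (1991) 1129.
\bibitem{Ham} R. S. Hamilton, Bull. Amer. Math. Soc. 7 (1982) 65.
\bibitem{Mars} M. Mars, Class. Quantum Grav. 29 (2012) 145019.
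\bibitem{Woo} N. M. J. Woodhouse, \emph{Geometric Quantization}, 2nd edition, Oxford University Press, 1992.
\bibitem{tH98} G. 't Hooft, \emph{TransPlanckian particles and the quantization of time}, gr-qc/9805079.

\end{thebibliography}

\end{document}
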